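\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\Sm}{\mathcal S}
\newcommand{\B}{\mathcal B}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\gt}{\widetilde{\mathfrak{gl}}_{\infty}}
\newcommand{\gte}{\widetilde{\mathfrak{gl}}_{\infty}^{e}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Res}{\mathrm{Res}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\Large \bf Lie algebra $\gl_{\infty}$, differential algebras\\ and quantum vertex algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper, we give a short, self-contained proof of the theorem of Jiang
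and Li that identifies restricted modules for the central extension of
$\gl_{\infty}$ with $\phi$-coordinated modules for a quantum vertex algebra.
We realize that quantum vertex algebra as an associative algebra with a
derivation, which acts on modules by ordinary products of generating functions.
\end{abstract}

\section{Introduction}

Restricted modules of a fixed level for an affine Lie algebra are the modules
for a vertex algebra built on the vacuum module (cf. \cite{fz}). For algebras
whose generating functions are not mutually local, Li, following ideas of
Etingof and Kazhdan \cite{ek}, developed a theory of quantum vertex algebras
and their $\phi$-coordinated modules (see [Li1--3]). Jiang and Li \cite{jl}
applied it to the central extension $\gt$ of $\gl_{\infty}$. They introduced a
Lie algebra $\gte$ and made its level $\ell$ vacuum module
$V_{\ell}=V_{\gte}(\ell,0)$ a quantum vertex algebra. Their main result
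\cite[Theorem 4.4]{jl} is that restricted $\gt$-modules of level $\ell$ are the
same as $\phi$-coordinated $V_{\ell}$-modules.

In this paper, we prove this theorem directly, together with the construction
of $V_{\ell}$ \cite[Theorem 3.11]{jl}. The original argument uses the theorems
that $\Sm$-local and $\Sm_{trig}$-local sets of fields generate weak quantum
vertex algebras, a reconstruction theorem, and several results that transfer
commutation relations between an algebra and its modules, all from [Li1--3].
We need none of these. Our proof of the main theorem takes from the literature
only the basic properties of enveloping algebras and of the formal delta
function.

The reason is that no poles occur. The subalgebra of $\gte$ that kills the
vacuum vector is an ideal, so $V_{\ell}$ is an associative algebra. It has a
derivation $D$, and as a differential algebra it is generated by elements
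$b^{(m)}$ $(m\in\Z)$ subject to explicit relations $r_{m,n}(z)=0$. On a
restricted $\gt$-module, the generating functions $E(m,x)$ and their
derivatives can be multiplied at the same point $x$, so we may simply set
$$Y_{W}\big(D^{j_{1}}b^{(m_{1})}\cdots D^{j_{s}}b^{(m_{s})},x\big)
=\partial^{j_{1}}E(m_{1},x)\cdots\partial^{j_{s}}E(m_{s},x),
\qquad \partial=x\frac{d}{dx}.$$
This map sends $r_{m,n}(z)$ to the defining relation of $\gt$ evaluated at
$(x_{1},x_{2})=(xe^{z},x)$. Both directions of the theorem follow from that one
identity.

Several of the ingredients are known. The vertex operators
$Y(u,x)v=(e^{xD}u)v$ on an algebra with a derivation are due to Borcherds
\cite{bor} (cf. \cite{bk} for the noncommutative case). The closest precedents
are in Li's work: in \cite{li2} this construction is shown to make
$U(t^{-1}\mathfrak g[t^{-1}])$ a non-degenerate quantum vertex algebra, and in
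\cite[Section 3]{li3} it is applied to $(\mathrm{End}\,W)((x))$, with $W$ as a
$\phi$-coordinated module. For commutative vertex algebras, the
multiplicativity of $Y_{W}$ is familiar (cf. \cite[Remark 2.1]{sz}). Jiang and
Li themselves noted that the nonnegative modes of $\gte$ vanish on $V_{\ell}$.
What we add is the presentation of $V_{\ell}$ as a differential algebra and its
use in place of the general theory. We know of no earlier proof along these
lines; the later paper \cite{ltw} on Ding--Iohara algebras again relies on the
general theory. Ordinary $V_{\ell}$-modules play no part in the main theorem
and are not discussed.

This paper is organized as follows: Section 2 concerns products of generating
functions on restricted $\gt$-modules. In Section 3, we describe $V_{\ell}$ as
a differential algebra. In Section 4, we prove the main theorem. In Section 5,
on which that proof does not depend, we show that $V_{\ell}$ is non-degenerate
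and construct its quantum Yang--Baxter operator.

\section{Restricted $\gt$-modules and generating functions}

In this section, we fix notation and prove two elementary lemmas.

Set $\epsilon_{m}=1$ for $m\le 0$ and $\epsilon_{m}=0$ for $m\ge 1$, and put
$f(m,n)=\epsilon_{m}-\epsilon_{n}$. The Lie algebra $\gt$ has a basis
consisting of a central element ${\bf k}$ and elements $E_{m,n}$ $(m,n\in\Z)$,
with
$$[E_{m,p},E_{n,q}]=\delta_{p,n}E_{m,q}-\delta_{m,q}E_{n,p}
+\delta_{p,n}\delta_{m,q}f(m,n){\bf k}.$$
With $E(m,x)=\sum_{p\in\Z}E_{m,p}x^{m-p}$, this is the coefficient of
$x_{1}^{m-p}x_{2}^{n-q}$ in
\begin{equation}\label{eE}
[E(m,x_{1}),E(n,x_{2})]=\left(\frac{x_{1}}{x_{2}}\right)^{m-n}
\big(E(m,x_{2})-E(n,x_{1})+f(m,n){\bf k}\big).
\end{equation}

For a vector space $W$, write $\E(W)=\Hom(W,W((x)))$. A $\gt$-module $W$ is
{\em restricted} if $E(m,x)\in\E(W)$ for all $m$, and has {\em level} $\ell$ if
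${\bf k}$ acts as $\ell$. We denote by $W((x_{1},\dots,x_{s}))$ the space of
series in which the exponents of every variable are bounded below. In such a
series, variables may be set equal in any groups and in any order, because only
finite sums arise.

\begin{lem}\label{lproduct}
Let $W$ be a restricted $\gt$-module of level $\ell$. For all $w\in W$ and
$m_{1},\dots,m_{s}\in\Z$,
$$E(m_{1},x_{1})\cdots E(m_{s},x_{s})w\in W((x_{1},\dots,x_{s})).$$
\end{lem}

\begin{proof}
We use induction on $s$. By (\ref{eE}), exchanging two adjacent factors changes
the product by a linear combination of shorter products multiplied by Laurent
monomials, hence by an element of $W((x_{1},\dots,x_{s}))$. Move
$E(m_{i},x_{i})$ to the right end. As $E(m_{i},x_{i})w\in W((x_{i}))$, the
exponents of $x_{i}$ are bounded below. This holds for every $i$.
\end{proof}

The second part of the next lemma is a case of a lemma in \cite[Section 2]{li3}.

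\begin{lem}\label{lsubst}
Let $W$ be a vector space and let $F\in W((x_{1},x_{2}))$.

{\rm (i)} If $F(x,x)=0$, then $F\in(x_{1}/x_{2}-1)W((x_{1},x_{2}))$.

{\rm (ii)} If $F(xe^{z},x)=0$ in $W((x))[[z]]$, then $F=0$.
\end{lem}

\begin{proof}
After multiplying by a monomial and taking homogeneous components, we may
assume that $F=x_{2}^{d}\,p(x_{1}/x_{2})$ with $p$ a polynomial of degree at
most $d$. Then (i) is the factor theorem, and (ii) holds because the series
$e^{nz}$ are linearly independent.
\end{proof}

\section{Lie algebra $\gte$ and differential algebra $V_{\ell}$}

In this section, we present the vacuum module of $\gte$ by generators and
relations, and read off its vertex operators. We begin with a definition from
\cite{li1}.

\begin{de}
A {\em weak quantum vertex algebra} is a vector space $V$ with a vector
${\bf 1}$ and a linear map $Y(\cdot,x):V\to\E(V)$ such that $Y({\bf 1},x)=1$,
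$Y(v,x){\bf 1}\in v+xV[[x]]$, and for all $u,v\in V$ there are finitely many
$u^{(i)},v^{(i)}\in V$ and $c_{i}(x)\in\C((x))$ with
\begin{align}
&x_{0}^{-1}\delta\left(\frac{x_{1}-x_{2}}{x_{0}}\right)Y(u,x_{1})Y(v,x_{2})
\nonumber\\
&\qquad-x_{0}^{-1}\delta\left(\frac{x_{2}-x_{1}}{-x_{0}}\right)
\sum_{i}c_{i}(x_{2}-x_{1})Y(v^{(i)},x_{2})Y(u^{(i)},x_{1})\nonumber\\
&=x_{2}^{-1}\delta\left(\frac{x_{1}-x_{0}}{x_{2}}\right)Y(Y(u,x_{0})v,x_{2}).
\label{ejacobi}
\end{align}
\end{de}

By a {\em differential algebra} we mean a unital associative $\C$-algebra $A$
with a derivation $D$. For $u,v\in A$ we always write
\begin{equation}\label{eY}
u(x)=e^{xD}u,\qquad Y(u,x)v=u(x)v,\qquad {\bf 1}=1.
\end{equation}
The map $u\mapsto u(x)$ is an algebra homomorphism $A\to A[[x]]$, and
$e^{yD}u(x)=u(x+y)$.

Following \cite{jl}, let
$\gte=\bigoplus_{m\in\Z}e_{m}\otimes\C((t))\oplus\C{\bf k}$ and
$B(m,x)=\sum_{r\in\Z}(e_{m}\otimes t^{r})x^{-r-1}$, with the convention
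$\Res_{x}\,g(x)B(m,x)=e_{m}\otimes g(t)$. The element ${\bf k}$ is central, and
$[e_{m}\otimes g,e_{n}\otimes h]$ is defined by applying
$\Res_{x_{1}}\Res_{x_{2}}\,g(x_{1})h(x_{2})$ to the right side of
\begin{equation}\label{eB}
[B(m,x_{1}),B(n,x_{2})]=e^{(m-n)(x_{1}-x_{2})}
\big(B(m,x_{2})-B(n,x_{1})+f(m,n){\bf k}\big).
\end{equation}

\begin{lem}\label{lideal}
$\gte$ is a Lie algebra, and $\B^{+}=\bigoplus_{m}e_{m}\otimes\C[[t]]$ is an ideal.
\end{lem}

\begin{proof}
For $g\in\C((t))$, set $\rho_{m}(g)=\Res_{t}\,e^{-mt}g$ and
$a_{m}(g)=e_{m}\otimes e^{-mt}g+\epsilon_{m}\rho_{m}(g){\bf k}$. Then
$\gte=\bigoplus_{m}a_{m}(\C((t)))\oplus\C{\bf k}$, and the definition of the
bracket reads
$$[a_{m}(g),a_{n}(h)]=\rho_{n}(g)a_{m}(h)-\rho_{m}(h)a_{n}(g).$$
This is the commutator of the associative product
$a_{m}(g)a_{n}(h)=\rho_{n}(g)a_{m}(h)$, so $\gte$ is a Lie algebra. All
$\rho_{n}$ vanish on $\C[[t]]$. Hence $\B^{+}=\bigoplus_{m}a_{m}(\C[[t]])$, and
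the same formula shows that it is an ideal.
\end{proof}

Fix $\ell\in\C$. Let $\C_{\ell}$ be $\C$ with $\B^{+}$ acting as $0$ and
${\bf k}$ as $\ell$. The vacuum module $V_{\gte}(\ell,0)$ of \cite{jl} is
$$V_{\ell}=U(\gte)\otimes_{U(\B^{+}\oplus\C{\bf k})}\C_{\ell},\qquad
{\bf 1}=1\otimes 1,\qquad b^{(m)}=(e_{m}\otimes t^{-1}){\bf 1}.$$
Let $T$ be the free differential algebra on symbols $b^{(m)}$ $(m\in\Z)$, that
is, the free associative algebra on the $D^{j}b^{(m)}$ $(j\ge 0)$. Let $I$ be
the smallest $D$-stable two-sided ideal containing the coefficients of all the
series
\begin{equation}\label{er}
r_{m,n}(z)=[b^{(m)}(z),b^{(n)}]
-e^{(m-n)z}\big(b^{(m)}-b^{(n)}(z)+f(m,n)\ell\big).
\end{equation}

\begin{prop}\label{ppres}
$V_{\ell}$ is identified with the differential algebra $T/I$, in such a way
that ${\bf 1}=1$ and $B(m,x)$ acts as left multiplication by $b^{(m)}(x)$.
\end{prop}

\begin{proof}
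Since $\B^{+}$ is an ideal, $V_{\ell}=U(\gte/\B^{+})/({\bf k}-\ell)$, with
$\gte$ acting by left multiplication. The Lie algebra $\gte/\B^{+}$ has a basis
consisting of ${\bf k}$ and the $e_{m}\otimes t^{-j-1}$ $(j\ge 0)$. Denote the
latter by $D^{j}b^{(m)}/j!$, so that $B(m,x)$ becomes $b^{(m)}(x)$. By
(\ref{eB}), $V_{\ell}$ is the quotient of $T$ by the relations
\begin{equation}\label{eb}
[b^{(m)}(x_{1}),b^{(n)}(x_{2})]=e^{(m-n)(x_{1}-x_{2})}
\big(b^{(m)}(x_{2})-b^{(n)}(x_{1})+f(m,n)\ell\big).
\end{equation}
With $z=x_{1}-x_{2}$, these say that $e^{x_{2}D}r_{m,n}(z)=0$. The coefficients
of these series generate $I$.
\end{proof}

We can now construct the vertex operators of \cite[Theorem 3.11]{jl}.

\begin{thm}\label{twqva}
Formula (\ref{eY}) defines a weak quantum vertex algebra structure on
$V_{\ell}$. It is the only one with vacuum vector ${\bf 1}$ and with
$Y(b^{(m)},x)=B(m,x)$ for all $m\in\Z$.
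\end{thm}

\begin{proof}
The vacuum axioms and $Y(b^{(m)},x)=B(m,x)$ are immediate. Let
$L\subset V_{\ell}$ be the span of $1$ and the $D^{j}b^{(m)}$. Put
$L_{i}=\{a(x_{i})\mid a\in L\}$ and $R=\C[[x_{1}-x_{2}]]$. Differentiating
(\ref{eb}) in $x_{1}$ and $x_{2}$ gives $L_{1}L_{2}\subset RL_{2}L_{1}$, where
products of subspaces denote linear spans. Hence
$L_{1}^{p}L_{2}^{q}\subset RL_{2}^{q}L_{1}^{p}$ for all $p,q$. As $L$ generates
$V_{\ell}$, for any $u,v\in V_{\ell}$ we obtain a finite sum
\begin{equation}\label{eswap}
u(x_{1})v(x_{2})=\sum_{i}c_{i}(x_{2}-x_{1})\,v^{(i)}(x_{2})u^{(i)}(x_{1}),
\qquad c_{i}(x)\in\C[[x]].
\end{equation}
For $w\in V_{\ell}$, multiply the standard identity
$$x_{0}^{-1}\delta\left(\frac{x_{1}-x_{2}}{x_{0}}\right)
-x_{0}^{-1}\delta\left(\frac{x_{2}-x_{1}}{-x_{0}}\right)
=x_{2}^{-1}\delta\left(\frac{x_{1}-x_{0}}{x_{2}}\right)$$
by the power series $u(x_{1})v(x_{2})w$. In the second term use (\ref{eswap}).
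On the right replace $x_{1}$ by $x_{2}+x_{0}$ in this power series, and note that
$u(x_{2}+x_{0})v(x_{2})w=Y(Y(u,x_{0})v,x_{2})w$. The result is (\ref{ejacobi}).

For uniqueness, take any structure as in the statement. Apply (\ref{ejacobi})
to $w$ and take $\Res_{x_{1}}x_{1}^{l}$ with $l$ large. This gives
$$(x_{0}+x_{2})^{l}Y(u,x_{0}+x_{2})Y(v,x_{2})w
=(x_{0}+x_{2})^{l}Y(Y(u,x_{0})v,x_{2})w.$$
Multiplication by $(x_{0}+x_{2})^{l}$ is injective on
$V_{\ell}((x_{2}))((x_{0}))$. Taking $u=b^{(m)}$, we see that $Y(v,x)$
determines $Y((e_{m}\otimes t^{r})v,x)$ for all $m,r$. Since ${\bf 1}$
generates $V_{\ell}$ under these operators, $Y$ is determined.
\end{proof}

\section{Lie algebra $\gt$ and $\phi$-coordinated $V_{\ell}$-modules}

In this section, we describe the $\phi$-coordinated modules of an arbitrary
differential algebra and deduce the main theorem. Here $\phi(x,z)=xe^{z}$ and
$\partial=x\frac{d}{dx}$. The following notion from \cite{li3} involves only
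$Y$ and ${\bf 1}$, so by (\ref{eY}) it applies to any differential algebra $A$.

\begin{de}
A {\em $\phi$-coordinated $A$-module} is a vector space $W$ with a linear map
$Y_{W}(\cdot,x):A\to\E(W)$ such that $Y_{W}({\bf 1},x)=1_{W}$ and, for all
$u,v\in A$, there is $k\ge 0$ for which
\begin{gather}
F_{k}(x_{1},x_{2}):=(x_{1}/x_{2}-1)^{k}Y_{W}(u,x_{1})Y_{W}(v,x_{2})
\in\Hom(W,W((x_{1},x_{2}))),\label{ephi1}\\
(e^{z}-1)^{k}Y_{W}(Y(u,z)v,x)=F_{k}(xe^{z},x).\label{ephi2}
\end{gather}
\end{de}

\begin{lem}\label{lphi}
Let $A$ be a differential algebra. A linear map $Y_{W}(\cdot,x):A\to\E(W)$ with
$Y_{W}(1,x)=1_{W}$ makes $W$ a $\phi$-coordinated $A$-module if and only if,
for all $u,v\in A$,
\begin{itemize}
\item[\rm(a)] $Y_{W}(u,x_{1})Y_{W}(v,x_{2})\in\Hom(W,W((x_{1},x_{2})))$;
\item[\rm(b)] $Y_{W}(uv,x)=Y_{W}(u,x)Y_{W}(v,x)$;
\item[\rm(c)] $Y_{W}(Du,x)=\partial Y_{W}(u,x)$, or equivalently
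$Y_{W}(u(z),x)=Y_{W}(u,xe^{z})$.
\end{itemize}
\end{lem}

\begin{proof}
Conditions (a)--(c) give (\ref{ephi1}) and (\ref{ephi2}) with $k=0$.
Conversely, suppose that (\ref{ephi1}) and (\ref{ephi2}) hold with $k>0$. As
$Y(u,z)v\in A[[z]]$, setting $z=0$ in (\ref{ephi2}) gives $F_{k}(x,x)=0$. By
Lemma \ref{lsubst}(i), for each $w\in W$ there is $G\in W((x_{1},x_{2}))$ with
$$(x_{1}/x_{2}-1)F_{k-1}w=F_{k}w=(x_{1}/x_{2}-1)G.$$
Both $F_{k-1}w$ and $G$ lie in $W((x_{1}))((x_{2}))$, a vector space over the
field $\C((x_{1}))((x_{2}))$, so $F_{k-1}w=G$. Thus (\ref{ephi1}) holds for
$k-1$, and so does (\ref{ephi2}) after cancelling $e^{z}-1$. We may therefore
take $k=0$. Now (\ref{ephi1}) is (a), while (\ref{ephi2}) gives (b) for $z=0$
and (c) for $v=1$.
\end{proof}

We come to the main theorem, \cite[Theorem 4.4]{jl}.

\begin{thm}\label{tmain}
Let $\ell\in\C$. Every restricted $\gt$-module $W$ of level $\ell$ has exactly
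one $\phi$-coordinated $V_{\ell}$-module structure such that
\begin{equation}\label{ecorr}
Y_{W}(b^{(m)},x)=E(m,x)\qquad(m\in\Z).
\end{equation}
Conversely, (\ref{ecorr}) makes every $\phi$-coordinated $V_{\ell}$-module a
restricted $\gt$-module of level $\ell$.
\end{thm}

\begin{proof}
By Proposition \ref{ppres}, a $\phi$-coordinated $V_{\ell}$-module is a
$\phi$-coordinated $T$-module on which $Y_{W}$ kills $I$. Let $(W,Y_{W})$ be any
$\phi$-coordinated $T$-module. Define $E(m,x)\in\E(W)$ by (\ref{ecorr}), and set
$$C_{m,n}(x_{1},x_{2})=[E(m,x_{1}),E(n,x_{2})]
-\left(\frac{x_{1}}{x_{2}}\right)^{m-n}
\big(E(m,x_{2})-E(n,x_{1})+f(m,n)\ell\big).$$
By (a), $C_{m,n}\in\Hom(W,W((x_{1},x_{2})))$. Applying (b) and (c) to
(\ref{er}), we get
\begin{equation}\label{ekey}
Y_{W}(r_{m,n}(z),x)=C_{m,n}(xe^{z},x).
\end{equation}
Also by (b) and (c), the kernel of $Y_{W}$ is a $D$-stable two-sided ideal. So,
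by (\ref{ekey}) and Lemma \ref{lsubst}(ii), $Y_{W}$ kills $I$ if and only if all
$C_{m,n}$ vanish, that is, if and only if (\ref{eE}) holds with ${\bf k}=\ell$.
This proves the second assertion.

For the first, let $W$ be a restricted $\gt$-module of level $\ell$. By the
equivalence just proved, it suffices to show that (\ref{ecorr}) extends
uniquely to a $\phi$-coordinated $T$-module structure. Conditions (b) and (c)
force
\begin{equation}\label{eformula}
Y_{W}\big(D^{j_{1}}b^{(m_{1})}\cdots D^{j_{s}}b^{(m_{s})},x\big)
=\partial^{j_{1}}E(m_{1},x)\cdots\partial^{j_{s}}E(m_{s},x),
\end{equation}
which gives uniqueness. By Lemma \ref{lproduct}, the right side of
(\ref{eformula}), taken with distinct variables $x_{1},\dots,x_{s}$, maps $W$
into $W((x_{1},\dots,x_{s}))$. We may therefore set the variables equal. As the
words on the left form a basis of $T$, formula (\ref{eformula}) defines a
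linear map $T\to\E(W)$, the empty word going to $1_{W}$. For words $u$ and $v$,
setting the variables of $uv$ equal in two groups gives (a), and then
identifying the two remaining variables gives (b). Condition (c) is the Leibniz
rule. Lemma \ref{lphi} completes the proof.
\end{proof}

By (\ref{eformula}), the two structures also have the same homomorphisms, so
the two categories of modules are isomorphic.

\section{Non-degeneracy of $V_{\ell}$}

In this section, we recover the remaining assertion of \cite[Theorem 3.11]{jl},
that $V_{\ell}$ is a non-degenerate quantum vertex algebra. As in \cite{li2},
we first pass to the associated graded algebra. The deduction of the axioms
from non-degeneracy is the argument of \cite{ek} (cf. \cite{li1}).

Let $K=\C((x_{1}))\cdots((x_{n}))$. For a differential algebra $A$,
{\em non-degeneracy} in the sense of \cite{ek} means that for every $n\ge 1$
the map
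$$Z_{n}:A^{\otimes n}\otimes K\to A((x_{1}))\cdots((x_{n})),\qquad
u_{1}\otimes\cdots\otimes u_{n}\otimes c\mapsto c\,u_{1}(x_{1})\cdots u_{n}(x_{n}),$$
is injective.

\begin{prop}\label{pnondeg}
$V_{\ell}$ is non-degenerate.
\end{prop}

\begin{proof}
With $L$ as in the proof of Theorem \ref{twqva}, the filtration of $V_{\ell}$
by the powers $L^{d}$ is $D$-stable. By the Poincar\'e--Birkhoff--Witt theorem,
its associated graded algebra is the commutative polynomial algebra $P$ in the
$D^{j}b^{(m)}$. Filter $V_{\ell}^{\otimes n}$ by total degree. The leading term
of an element of $\ker Z_{n}$ lies in the kernel of the map $Z_{n}$ for $P$, so
it suffices to treat $P$.

A nonzero element of $P^{\otimes n}\otimes K$ is a nonzero polynomial $Q$ over
$K$ in variables $y_{m,j,i}$, where $y_{m,j,i}$ is $D^{j}b^{(m)}$ in the $i$-th
factor. Choose $J$ such that only indices $j<J$ occur. The map $Z_{n}$
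substitutes $(d/dx_{i})^{j}b^{(m)}(x_{i})$ for $y_{m,j,i}$. Now set
$D^{j}b^{(m)}=0$ for $j\ge nJ$, so that each $b^{(m)}(x)$ becomes a polynomial
of degree less than $nJ$ with indeterminate coefficients. A polynomial of such
degree over $K$ is determined by its derivatives of order less than $J$ at the
$n$ distinct points $x_{1},\dots,x_{n}\in K$. Hence the substitution has become
an invertible $K$-linear change of variables, and $Z_{n}(Q)\ne 0$.
\end{proof}

We use the notion of quantum vertex algebra in \cite[Definition 3.2]{jl}. It
asks for a linear map $\Sm(x):V\otimes V\to V\otimes V\otimes\C((x))$ on a weak
quantum vertex algebra $V$ such that
\begin{gather}
\Sm(x)({\bf 1}\otimes v)={\bf 1}\otimes v,\qquad
[D\otimes 1,\Sm(x)]=-\tfrac{d}{dx}\Sm(x),\label{es1}\\
Y(u,x)v=e^{xD}Y(-x)\Sm(-x)(v\otimes u),\label{es2}\\
\Sm(x)\Sm^{21}(-x)=1,\label{es3}\\
\Sm^{12}(x)\Sm^{13}(x+z)\Sm^{23}(z)=\Sm^{23}(z)\Sm^{13}(x+z)\Sm^{12}(x),\label{es4}\\
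\Sm(x)(Y(z)\otimes 1)=(Y(z)\otimes 1)\Sm^{23}(x)\Sm^{13}(x+z).\label{es5}
\end{gather}
Here $Y(z)(u\otimes v)=Y(u,z)v$, and $Dv$ is the coefficient of $x$ in
$Y(v,x){\bf 1}$, which on $V_{\ell}$ agrees with our derivation.

\begin{thm}
$V_{\ell}$ is a non-degenerate quantum vertex algebra, with
$\Sm(x)(v\otimes u)=\sum_{i}v^{(i)}\otimes u^{(i)}\otimes c_{i}(x)$ given by
(\ref{eswap}).
\end{thm}

\begin{proof}
Since $Z_{2}$ is injective, $\Sm(x)$ is well defined and linear. For
(\ref{es2}), put $x_{1}=x$ and $x_{2}=0$ in (\ref{eswap}). Each of the other
identities comes from computing one product in two ways and using the
injectivity of $Z_{2}$ or $Z_{3}$. For (\ref{es1}), apply (\ref{eswap}) to
$v(x_{1})\cdot 1$, and differentiate (\ref{eswap}) in $x_{2}$. For (\ref{es3}),
reverse the order of $u(x_{1})v(x_{2})$ twice, with $x=x_{1}-x_{2}$. For
(\ref{es4}), reverse the order of $w(x_{3})v(x_{2})u(x_{1})$ by three adjacent
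exchanges in the two possible ways, with $x=x_{1}-x_{2}$ and $z=x_{2}-x_{3}$.
For (\ref{es5}), move $u(x_{1})$ to the right of
$v(x_{2}+z)w(x_{2})=e^{x_{2}D}Y(v,z)w$ in one step and in two steps, and compare
the coefficients of each power of $z$, with $x=x_{2}-x_{1}$.
\end{proof}

\begin{rem}
The presentation also settles the conjecture in \cite[Remark 5.11]{jl} that
$V_{\ell}$ is irreducible for generic $\ell$. By (\ref{er}), the assignment
$b^{(m)}\mapsto b^{(m)}+\epsilon_{m}\ell$ defines an isomorphism
$V_{0}\to V_{\ell}$ of differential algebras. In $V_{0}$ the elements
$D^{j}b^{(m)}$ generate an ideal of codimension one. Hence $V_{\ell}$ has a
$\gte$-submodule of codimension one for every $\ell$, and is never irreducible.
\end{rem}

\end{document}
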